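\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{bm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{{\bm B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{theoremPlanar}{\textsc{The Planar Inequalities of B\"or\"oczky, Hern\'andez Cifre and Salinas}}

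\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}

\numberwithin{equation}{section}

\title[Santal\'o's problem for the inradius and the circumradius]{Santal\'o's problem for the inradius and the circumradius in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest and the smallest value of each intrinsic volume of a convex body in $\R^n$ with prescribed inradius and circumradius. The unique maximizer is the \emph{symmetric slice}, i.e., the intersection of a ball with a concentric slab. The unique minimizer is the \emph{double-cap body}, i.e., the convex hull of a ball and two points symmetric about its center. This solves, in every dimension, a problem of Santal\'o that was settled in the plane by B\"or\"oczky, Hern\'andez Cifre and Salinas.

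The upper bound rests on a \emph{zone inequality}: for $n \ge 3$, no convex set, however it is placed, covers more of a sphere than the centered slab of the same inradius. This also gives a sharp bound for the Gaussian measure of a convex set in terms of its inradius, and a sharp quantitative form of Kadets' covering theorem in $\R^3$.
\end{abstract}

\maketitle

{\hypersetup{linktoc=page}
\tableofcontents
}

\section{Introduction}

\subsection{Santal\'o's problem}

The \emph{inradius} $r(K)$ of a convex body $K \subset \R^n$ is the largest radius of a ball inside $K$, and the \emph{circumradius} $R(K)$ is the smallest radius of a ball around $K$.

\begin{center}
\emph{How large, and how small, can a convex body with given inradius and circumradius be?}
\end{center}

The question is part of Santal\'o's program \cite{Sa} of finding \emph{complete systems of inequalities} for triples of geometric quantities, that is, conditions that are necessary and sufficient for three numbers to be realized by a convex body. Santal\'o worked in the plane. Among the cases he left open were the two in which the inradius and the circumradius are joined by the area or by the perimeter.

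There are two natural candidates for the extremal shapes. For $0 < r \le R$ and a unit vector $e$, put
\[
S_{r,R} := \{x \in \R^n : |x| \le R, \ |\ip{x}{e}| \le r\}, \qquad C_{r,R} := \conv\big(r\B^n \cup \{Re, -Re\}\big),
\]
where $\B^n$ is the unit ball. A body congruent to $S_{r,R}$ is a \emph{symmetric slice}, and a body congruent to $C_{r,R}$ is a \emph{double-cap body}. Both have inradius $r$ and circumradius $R$. Santal\'o's two planar cases were settled in 2003.

\begin{theoremPlanar}[\cite{BHS}]
Among convex bodies in $\R^2$ with given inradius and circumradius, the symmetric slice has the largest area and perimeter, and the double-cap body has the smallest area and perimeter.
\end{theoremPlanar}

\subsection{The problem in higher dimensions}

In $\R^n$, the area and the perimeter are replaced by the intrinsic volumes $V_1, \ldots, V_n$. Here $V_n$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is proportional to the mean width. To our knowledge, for $n \ge 3$ neither the maximum nor the minimum was known for any of them. The closest results are the following.

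Linhart \cite{Li} proved that a segment has the least mean width for a given circumradius; this is the degenerate case $r = 0$ of the lower bound for $V_1$. Hern\'andez Cifre, Salinas and Segura Gomis \cite{HSS} showed that slices maximize the volume and the surface area when the circumradius and the \emph{minimal width} are fixed. In that problem the body lies in the required slab from the start, whereas a body of inradius $r$ need not fit into any slab of width $2r$. For intersections of congruent balls with \emph{one} prescribed radius, sharp bounds were obtained by Bezdek \cite{Be} (volume) and by Drach and Tatarko \cite{DT, DT2} (surface area for a given inradius, and mean width).

The last three papers decompose a body into cones with a common apex at the center of its inscribed or circumscribed ball. With two prescribed radii there are two centers, and in general they are different. This is the main difficulty of the problem.

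Our main results give both bounds for all intrinsic volumes.

\begin{MainTheorem}[The Upper Bound]
\label{Thm:A}
Let $n \ge 3$ and $1 \le k \le n$. If $K \subset \R^n$ is a convex body with inradius $r$ and circumradius $R$, then $V_k(K) \le V_k(S_{r,R})$. Equality holds if and only if $K$ is a symmetric slice.
\end{MainTheorem}

\begin{MainTheorem}[The Lower Bound]
\label{Thm:B}
Let $n \ge 2$ and $1 \le k \le n$. If $K \subset \R^n$ is a convex body with inradius $r$ and circumradius $R$, then $V_k(K) \ge V_k(C_{r,R})$. Equality holds if and only if $K$ is a double-cap body.
\end{MainTheorem}

The Minkowski combinations $(1-s)C_{r,R} + sS_{r,R}$, $s \in [0,1]$, lie between $C_{r,R}$ and $S_{r,R}$, so they all have inradius $r$ and circumradius $R$. Their intrinsic volumes are continuous in $s$. Hence there are no further restrictions:

\begin{corollary}[A Complete System of Inequalities]
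Let $n \ge 3$ and $1 \le k \le n$. A convex body $K \subset \R^n$ with $r(K) = r$, $R(K) = R$ and $V_k(K) = v$ exists if and only if $0 < r \le R$ and $V_k(C_{r,R}) \le v \le V_k(S_{r,R})$.
\end{corollary}

Our method comes from the work of Drach and Tatarko \cite{DT} on reverse isoperimetric problems under curvature constraints (see also the sequel \cite{DT3}). In one of their arguments, which draws on ideas of Nazarov, a polytope is shrunk through its inner parallel bodies, and the rate at which it loses area is compared with the rate for an extremal body with two facets. In another, the comparison with the two-facet body is made facet by facet, along the meridians issuing from the pole of each facet. We combine the two: the facet-by-facet comparison is what bounds the derivative along the inner parallel bodies.

The new step is to \emph{choose the best position of the body anew at every moment} of the deformation. The first-order condition for this choice says that the part of the boundary responsible for the derivative is in equilibrium, and this takes the place of a common center.

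\subsection{A zone inequality for convex sets of given inradius}

Theorem~\ref{Thm:A} is derived from an inequality on a single sphere. Let $\sigma$ be the uniform probability measure on $\S^{n-1} = \partial \B^n$. The inradius of a possibly unbounded convex set is the supremum of the radii of the balls it contains.

\begin{MainTheorem}[The Zone Inequality]
\label{Thm:C}
Let $n \ge 3$, and let $T \subset \R^n$ be a closed convex set with inradius $r$. Then
\[
\sigma\left(T \cap \S^{n-1}\right) \le \sigma\left(\{x \in \S^{n-1} : |\ip{x}{e}| \le r\}\right).
\]
\end{MainTheorem}

When $T$ is a convex body with an inscribed ball centered at the origin, this is a known lemma on unions of congruent caps; see Akopyan and Karasev \cite{AK}, Bezdek \cite{Be}, and the earlier work of Bezdek and Schneider \cite{BS}. Theorem~\ref{Thm:C} makes no assumption on the position of $T$. In this generality it fails for $n = 2$, since a thin strip covers more of a circle when it is moved away from the center.

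Integration over concentric spheres gives the following consequence. (For the Gaussian measure in dimensions $1$ and $2$, apply it to $T \times \R^2$.)

\begin{corollary}[Rotation-Invariant Measures]
Let $n \ge 3$, and let $T \subset \R^n$ be a closed convex set with inradius $r$. Every rotation-invariant Borel measure gives $T$ at most the mass that it gives the slab $\{|\ip{x}{e}| \le r\}$. In every dimension, the standard Gaussian measure of a closed convex set with inradius $r$ is at most $\frac{1}{\sqrt{2\pi}}\int_{-r}^{r} \exp(-s^2/2)\,ds$.
\end{corollary}

For $n = 3$, the right-hand side in Theorem~\ref{Thm:C} equals $\min\{r,1\}$. Therefore convex sets whose inradii add up to $r$ cover at most the fraction $\min\{r/s, 1\}$ of a sphere of radius $s$. Integrating over $s$, we obtain:

\begin{corollary}[A Quantitative Kadets Theorem in $\R^3$]
\label{Cor:Kadets}
Let $T_1, \ldots, T_N \subset \R^3$ be closed convex sets whose inradii add up to $r$, where $0 < r \le R$. Then the part of $R\B^3$ covered by these sets has volume at most $V_3(S_{r,R})$.
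\end{corollary}

Kadets' theorem \cite{Ka} says that the ball is not covered completely when $r < R$. For slabs, the volume estimate was asked for by Bezdek \cite{Be2} and proved in all dimensions by Bakaev and Polyanskii \cite{BP}. We do not know whether Corollary~\ref{Cor:Kadets} holds for arbitrary convex sets when $n = 2$ or $n \ge 4$.

\subsection{Structure of the paper}

Section~\ref{Sec:Background} collects standard facts and two lemmas on spherical caps. Theorems~\ref{Thm:C}, \ref{Thm:A} and \ref{Thm:B} are proved, in this order, in Sections~\ref{Sec:ProofC}, \ref{Sec:ProofA} and \ref{Sec:ProofB}. Appendix~\ref{App:Explicit} lists the resulting inequalities in $\R^3$.

\section{Some background}
\label{Sec:Background}

By a \emph{convex body} we mean a compact convex set with interior points. We write $B(c,s)$ for the closed ball with center $c$ and radius $s$, $h_K$ for the support function of $K$, and $x_+ := \max\{x,0\}$. Our general reference is \cite{Sch}.

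\subsection{Inscribed and circumscribed balls}

\begin{definition}[Balanced system]
A \emph{balanced system} consists of distinct unit vectors $u_1, \ldots, u_m$ and positive weights $\mu_1, \ldots, \mu_m$ such that $\sum_i \mu_i = 1$ and $\sum_i \mu_i u_i = 0$.
\end{definition}

Clearly $m \ge 2$, and $m = 2$ forces $u_2 = -u_1$. It is classical that the center of an inscribed ball, and likewise of the circumscribed ball, lies in the convex hull of the points where the ball touches the boundary of the body (see \cite{BF}). We use this fact in the following form.

\begin{lemma}[Contact points]
\label{Lem:Contact}
Let $K \subset \R^n$ be a convex body with inradius $r$ and circumradius $R$.
\begin{enumerate}
\item
\label{It:In}
If $B(c,r) \subseteq K$, then there is a balanced system such that $\ip{x-c}{u_i} \le r$ for all $x \in K$ and all $i$.
\item
\label{It:Out}
If $K \subseteq B(o,R)$, then there is a balanced system such that $o + Ru_i \in K$ for all $i$. In particular, $o \in K$.
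\end{enumerate}
\end{lemma}

With $t_i := r + \ip{c}{u_i}$, part \eqref{It:In} reads
\begin{equation}
\label{Eq:Halfspaces}
K \subseteq \bigcap_{i=1}^m \{x : \ip{x}{u_i} \le t_i\}, \qquad \sum_{i=1}^m \mu_i t_i = r.
\end{equation}

\subsection{Intrinsic volumes and random flats}

Fix $k \in \{1, \ldots, n\}$. In terms of mixed volumes, $V_k(K)$ is a positive constant multiple of $V(K[k], \B^n[n-k])$, and $V(K, \B^n[n-1]) = V_n(\B^n) \int h_K \, d\sigma$.

We also need Crofton's description of $V_k$. Let $z$ be a uniform random point of $\S^{n-1}$. Given $z$, let $F$ be a uniform random $(n-k)$-dimensional linear subspace of $z^\perp$. Then $\rho z + F$ is a random flat at distance $\rho > 0$ from the origin. Put
\[
M_K(\rho) := \mathbb{P}\big((\rho z + F) \cap K = \emptyset\big).
\]
Crofton's formula \cite[Section 4.4]{Sch} states that $V_k(K)$ is proportional to the invariant measure of the set of $(n-k)$-flats meeting $K$. In polar coordinates on $F^\perp$ it becomes
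\begin{equation}
\label{Eq:Crofton}
V_k(K) = c_{n,k} \int_0^\infty \big(1 - M_K(\rho)\big) \rho^{k-1} \, d\rho,
\end{equation}
where $c_{n,k} > 0$ does not depend on $K$. The same formula shows that $V_k$ is strictly increasing on convex bodies: if $K \subsetneq K'$, then the flats that miss $K$ and meet the interior of $K'$ form a non-empty open set.

\subsection{Spherical caps and their properties}

For $u \in \S^{n-1}$ and $t \in \R$, let
\[
D(u,t) := \{x \in \S^{n-1} : \ip{x}{u} > t\}, \qquad Q(t) := \sigma(D(u,t)).
\]
The function $Q$ is strictly decreasing on $[-1,1]$, $Q(0) = 1/2$, and $Q(t) = 0$ for $t \ge 1$. In the coordinates
\begin{equation}
\label{Eq:Polar}
x = su + \sqrt{1-s^2}\,\xi, \qquad s \in (-1,1), \quad \xi \in \S^{n-1} \cap u^\perp,
\end{equation}
we have $d\sigma = w(s)\,ds\,d\xi$, where $d\xi$ is the uniform probability measure and $w(s)$ is a constant multiple of $(1-s^2)^{(n-3)/2}$. For $n \ge 3$ the density $w$ is bounded, so $Q$ is Lipschitz. Define
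\[
\Psi(t) := \frac{Q(t)}{w(t)} \quad \text{for } -1 < t < 1, \qquad \Psi(t) := 0 \quad \text{for } t \ge 1.
\]

\begin{lemma}[Convexity of $\Psi$]
\label{Lem:Psi}
If $n \ge 3$, then $\Psi$ is convex on $(-1,\infty)$.
\end{lemma}

\begin{proof}
Put $p := (n-3)/2 \ge 0$. For $|t| < 1$, the substitution $s = t + (1-t)y$ gives
\[
\Psi(t) = \int_t^1 \left(\frac{1-s^2}{1-t^2}\right)^p ds = \int_0^1 (1-y)^p \, (1+t) \, \chi_y\!\left(\frac{1-t}{1+t}\right) dy, \qquad \chi_y(v) := v(1+yv)^p.
\]
For $v \ge 0$ we have $\chi_y''(v) = py(1+yv)^{p-2}\big(2 + (p+1)yv\big) \ge 0$. Hence
\[
\frac{d^2}{dt^2}\left[(1+t)\,\chi_y\!\left(\frac{1-t}{1+t}\right)\right] = \frac{4}{(1+t)^3}\,\chi_y''\!\left(\frac{1-t}{1+t}\right) \ge 0,
\]
and $\Psi$ is convex on $(-1,1)$. It is positive there and tends to $0$ as $t \to 1$, so its extension by zero is convex as well.
\end{proof}

The second lemma is an instance of the bathtub principle.

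\begin{lemma}[Sets in equilibrium]
\label{Lem:Bathtub}
Let $n \ge 2$ and $0 < \tau < 1$. If a measurable set $A \subseteq \S^{n-1}$ contains a cap $D(u,\tau)$ and satisfies $\int_A x \, d\sigma(x) = 0$, then $\sigma(A) \ge 2Q(\tau)$.
\end{lemma}

\begin{proof}
The function $\ell(x) := \tau + \ip{x}{u}$ is negative on $D(-u,\tau)$ and non-negative elsewhere. Since $A \supseteq D(u,\tau)$,
\[
\tau\,\sigma(A) = \int_A \ell \, d\sigma \ge \int_{D(u,\tau)} \ell \, d\sigma + \int_{D(-u,\tau)} \ell \, d\sigma = 2\tau\, Q(\tau). \qedhere
\]
\end{proof}

\section{Proof of the zone inequality (Theorem~\ref{Thm:C})}
\label{Sec:ProofC}

Throughout this section, $n \ge 3$.

\subsection{Reduction to a statement about caps (Theorem~\ref{Thm:D})}

We prove the following estimate for caps of different sizes. It will be used again in Section~\ref{Sec:ProofA}.

\begin{MainTheorem}
\label{Thm:D}
Let $n \ge 3$, and let $(u_i, \mu_i)_{i=1}^m$ be a balanced system in $\R^n$. If $t_1, \ldots, t_m \in \R$ and $\tau := \sum_i \mu_i t_i$ lies in $[0,1]$, then
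\[
\sigma\left(\bigcup_{i=1}^m D(u_i,t_i)\right) \ge 2Q(\tau).
\]
\end{MainTheorem}

To deduce Theorem~\ref{Thm:C}, put $K := T \cap \B^n$. If $K$ has no interior points, it lies in a hyperplane and $\sigma(T \cap \S^{n-1}) = 0$. Otherwise, $K$ is a convex body with inradius $r' \le \min\{r,1\}$. By \eqref{Eq:Halfspaces}, it is disjoint from caps $D(u_i,t_i)$ with $\sum_i \mu_i t_i = r'$. Thus
\[
\sigma\left(T \cap \S^{n-1}\right) \le 1 - 2Q(r') \le 1 - 2Q(r),
\]
which is the required inequality.

\subsection{Proof of Theorem~\ref{Thm:D}}

Fix the balanced system. For $\bm t = (t_1, \ldots, t_m) \in \R^m$, let
\[
P(\bm t) := \bigcap_{i=1}^m \{x \in \R^n : \ip{x}{u_i} \le t_i\}, \qquad \Omega(\bm t) := \S^{n-1} \sm P(\bm t) = \bigcup_{i=1}^m D(u_i,t_i).
\]
Passing to the inner parallel body of the polyhedron $P(\bm t)$ at distance $h$ lowers each $t_i$, and hence $\sum_i \mu_i t_i$, by $h$. Translating the polyhedron by $y$ adds $\ip{y}{u_i}$ to $t_i$ and leaves $\sum_i \mu_i t_i$ unchanged. So, to follow the inner parallel bodies in all positions at once, we define
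\[
a(\tau) := \min\Big\{\sigma(\Omega(\bm t)) : \sum_{i} \mu_i t_i = \tau\Big\}, \qquad \tau \in [0,1].
\]
Our goal is the inequality $a \ge 2Q$.

The function $\bm t \mapsto \sigma(\Omega(\bm t))$ is Lipschitz and non-increasing in each variable, and it equals $1$ as soon as some $t_i \le -1$. The points of the hyperplane $\sum_i \mu_i t_i = \tau$ with all $t_i \ge -1$ form a non-empty compact set, so the minimum is attained. Shifting all $t_i$ by the same amount shows that $a$ is Lipschitz and non-increasing. Moreover,
\begin{equation}
\label{Eq:Start}
a(0) = 1 = 2Q(0).
\end{equation}
Indeed, if $\sum_i \mu_i t_i = 0$ and $x \in P(\bm t)$, then the non-negative numbers $\mu_i(t_i - \ip{x}{u_i})$ add up to zero. Hence $P(\bm t)$ lies in a hyperplane.

Now let $\bm t \in (-1,\infty)^m$, and let $I := \{i : t_i < 1\}$ be the set of indices of the non-empty caps. For $i \in I$, we call a point of the boundary sphere $\partial D(u_i,t_i)$ \emph{free} if it does not belong to $\Omega(\bm t)$. These are the points in which the $i$th facet of $P(\bm t)$ meets $\S^{n-1}$. Let $\Theta_i \in [0,1]$ be the measure of the set of free points with respect to the uniform probability measure on $\partial D(u_i,t_i)$.

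\begin{claim}[Key Claim]
\label{KeyClaim}
For every $\bm t \in (-1,\infty)^m$,
\[
\sigma(\Omega(\bm t)) \ge \sum_{i \in I} \Theta_i \, Q(t_i).
\]
\end{claim}

The Key Claim is proved in the next subsection. Assuming it, we bound the derivative of $a$.

\begin{proposition}[Differential inequality]
\label{Prop:ODE}
If $a$ is differentiable at $\tau \in (0,1)$, then
\[
-a'(\tau)\,\Psi(\tau) \le a(\tau).
\]
\end{proposition}

Note that the function $2Q$, which corresponds to the centered slab, satisfies this relation with equality.

\begin{proof}
If $a(\tau) = 1$, then $\tau$ is a maximum point of $a$, so $a'(\tau) = 0$ and we are done. Suppose that $a(\tau) < 1$, and let $\bm t$ be a minimizer. Then all $t_i > -1$.

Fix $i \in I$, and let $\bm t^\eps$ be obtained from $\bm t$ by lowering $t_i$ by a small $\eps > 0$. The weighted mean of the coordinates of $\bm t^\eps$ is $\tau - \mu_i\eps$. By the definition of $a$,
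\begin{equation}
\label{Eq:Below}
\sigma(\Omega(\bm t^\eps)) - \sigma(\Omega(\bm t)) \ge a(\tau - \mu_i\eps) - a(\tau) = -\mu_i\, a'(\tau)\,\eps + o(\eps).
\end{equation}

We now estimate the same difference from above. Consider the closed set $Z := \S^{n-1} \sm \bigcup_{j \ne i} D(u_j,t_j)$, and use the coordinates \eqref{Eq:Polar} with $u = u_i$. Let $\theta(s)$ be the $d\xi$-measure of the set of those $\xi$ for which the point with coordinates $(s,\xi)$ lies in $Z$. Then $\theta(t_i) = \Theta_i$. As $Z$ is closed, Fatou's lemma gives $\limsup_{s \to t_i} \theta(s) \le \Theta_i$. Therefore,
\begin{equation}
\label{Eq:Above}
\sigma(\Omega(\bm t^\eps)) - \sigma(\Omega(\bm t)) = \int_{t_i - \eps}^{t_i} \theta(s)\, w(s)\,ds \le \Theta_i\, w(t_i)\,\eps + o(\eps).
\end{equation}
Comparing \eqref{Eq:Below} with \eqref{Eq:Above}, we find that
\begin{equation}
\label{Eq:Weights}
\Theta_i \, w(t_i) \ge -\mu_i\, a'(\tau) \qquad \text{for every } i \in I.
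\end{equation}

Recall that $\Psi(t_i) = 0$ for $i \notin I$ and that $-a'(\tau) \ge 0$. By the Key Claim, \eqref{Eq:Weights} and Lemma~\ref{Lem:Psi},
\[
a(\tau) \ge \sum_{i \in I} \Theta_i\, w(t_i)\,\Psi(t_i) \ge -a'(\tau)\sum_{i=1}^m \mu_i \Psi(t_i) \ge -a'(\tau)\,\Psi(\tau). \qedhere
\]
\end{proof}

The quotient $a/Q$ is locally Lipschitz on $[0,1)$. Since $Q' = -w$, Proposition~\ref{Prop:ODE} yields
\[
\left(\frac{a}{Q}\right)' = \frac{w}{Q^2}\,\big(a'\,\Psi + a\big) \ge 0
\]
almost everywhere. Together with \eqref{Eq:Start}, this gives $a \ge 2Q$ on $[0,1)$. At $\tau = 1$ the inequality is trivial. Thus Theorem~\ref{Thm:D} follows from the Key Claim.

\subsection{Proof of the Key Claim}

For $i \in I$, let $\Sigma_i$ be the union of the open meridian arcs that join $u_i$ to the free points of $\partial D(u_i,t_i)$. Then $\Sigma_i \subseteq D(u_i,t_i) \subseteq \Omega(\bm t)$, and the coordinates \eqref{Eq:Polar} show that
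\[
\sigma(\Sigma_i) = \Theta_i\, Q(t_i).
\]
It is enough to prove that $\sigma(\Sigma_i \cap \Sigma_j) = 0$ for distinct $i, j \in I$.

For $i \in I$, put $d_i(x) := \arccos t_i - \dist(x,u_i)$, where $\dist$ is the spherical distance. This function is $1$-Lipschitz, and it is positive exactly on $D(u_i,t_i)$. Let $x \in \Sigma_i$ lie on the arc that ends at the free point $y$. Then $d_i(x) = \dist(x,y)$, and $d_j(y) \le 0$ because $y$ is free. Hence
\[
d_j(x) \le d_j(y) + \dist(x,y) \le d_i(x).
\]
By symmetry, $d_i = d_j$ on $\Sigma_i \cap \Sigma_j$.

Let $L$ be the linear span of $u_i$ and $u_j$. Since $n \ge 3$, we have $\sigma(L \cap \S^{n-1}) = 0$. At a point $x \in \S^{n-1} \sm L$, the functions $d_i$ and $d_j$ are smooth. Their gradients are positive multiples of $u_i - \ip{u_i}{x}x$ and $u_j - \ip{u_j}{x}x$, respectively. If the gradients were equal, then $u_i - \kappa u_j$ would be a multiple of $x$ for some $\kappa > 0$. As $x \notin L$, this would force $u_i = \kappa u_j$, that is, $u_i = u_j$, which is excluded. So $\{d_i = d_j\} \sm L$ is a smooth hypersurface of $\S^{n-1}$ (possibly empty) and has measure zero. This proves Claim~\ref{KeyClaim}, and with it Theorems~\ref{Thm:D} and \ref{Thm:C}.

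\section{Proof of the upper bound (Theorem~\ref{Thm:A})}
\label{Sec:ProofA}

We argue in two steps. In Step I we show that, at each distance from the circumcenter, a random flat misses $K$ at least as often as it misses the slice. In Step II we integrate this inequality and treat the equality case.

If $r = R$, then $K$ is a ball and there is nothing to prove. So let $r < R$, and write $S := S_{r,R}$. Choose the origin so that $K \subseteq R\B^n$, and fix a balanced system and numbers $t_i$ as in \eqref{Eq:Halfspaces}. The origin belongs to $K$ by Lemma~\ref{Lem:Contact}\eqref{It:Out}, so
\[
t_i \ge 0 \quad \text{for all } i.
\]

\subsection{Step I: Flats at a fixed distance}

Fix $\rho \in (0,R)$, and let $E = \rho z + F$ be the random flat from Section~\ref{Sec:Background}. The section $E \cap R\B^n$ is the ball in $E$ with center $\rho z$ and radius $\sqrt{R^2 - \rho^2}$. Thus, for a unit vector $u$,
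\begin{equation}
\label{Eq:Min}
\min_{x \in E \cap R\B^n} \ip{x}{u} = \rho\ip{z}{u} - \sqrt{R^2 - \rho^2}\,|\pi_F u|,
\end{equation}
where $\pi_F$ is the orthogonal projection onto $F$.

Let $\nu$ be the law of the length of the projection of a fixed unit vector of $\R^{n-1}$ onto a uniform random $(n-k)$-dimensional subspace. It is a probability measure on $[0,1]$; it is concentrated at $0$ for $k = n$ and at $1$ for $k = 1$. Given $z$, the length $|\pi_F u|$ is distributed as $\beta\sqrt{1 - \ip{z}{u}^2}$, where $\beta$ has law $\nu$. So, given $z$, the minimum \eqref{Eq:Min} is distributed as $g_\beta(\ip{z}{u})$, where
\[
g_\beta(s) := \rho s - \beta\sqrt{R^2 - \rho^2}\,\sqrt{1 - s^2}, \qquad s \in [-1,1].
\]

The function $g_\beta$ is non-positive on $[-1,0]$. On $[0,1]$ it is convex and strictly increasing, and $g_\beta(1) = \rho$. For $0 \le t \le \rho$, let $\phi_\beta(t)$ be the solution $s \in [0,1]$ of the equation $g_\beta(s) = t$. For $t > \rho$, put $\phi_\beta(t) := 1$. The following properties hold for all $\beta \in [0,1]$ and $t \ge 0$:
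\begin{enumerate}
\item[(a)] $g_\beta(\ip{z}{u}) > t$ if and only if $z \in D(u, \phi_\beta(t))$;
\item[(b)] $\phi_\beta \colon [0,\infty) \to [0,1]$ is concave, being the inverse of an increasing convex function continued by a constant;
\item[(c)] if $t < \rho$, then $t/\rho \le \phi_\beta(t) < 1$.
\end{enumerate}

\begin{proposition}[The slice is missed least often]
\label{Prop:Flats}
For every $\rho \in (0,R)$,
\begin{equation}
\label{Eq:Flats}
M_K(\rho) \ge \int \sigma\left(\bigcup_{i=1}^m D\big(u_i, \phi_\beta(t_i)\big)\right) d\nu(\beta) \ge 2\int Q\big(\phi_\beta(r)\big)\, d\nu(\beta) = M_S(\rho).
\end{equation}
\end{proposition}

\begin{proof}
For $z \in \S^{n-1}$, let
\[
J_i(z) := \{\beta \in [0,1] : g_\beta(\ip{z}{u_i}) > t_i\}.
\]
If the minimum \eqref{Eq:Min} with $u = u_i$ exceeds $t_i$, then $E$ misses $K$. Hence the conditional probability that $E$ misses $K$, given $z$, is at least $\max_i \nu(J_i(z))$.

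Since $g_\beta(s)$ is non-increasing in $\beta$, each $J_i(z)$ is an initial interval of $[0,1]$, possibly empty. These intervals are nested, and so
\[
\max_i \nu(J_i(z)) = \nu\left(\bigcup_{i=1}^m J_i(z)\right).
\]
Integrating over $z$, and using Fubini's theorem and (a), we get the first inequality in \eqref{Eq:Flats}.

By (b) and \eqref{Eq:Halfspaces}, $0 \le \sum_i \mu_i \phi_\beta(t_i) \le \phi_\beta(r) \le 1$. The second inequality therefore follows from Theorem~\ref{Thm:D}, applied for each $\beta$, and the monotonicity of $Q$.

Finally, the set $E \cap R\B^n$ is connected. It misses $S$ exactly when it lies in one of the two half-spaces $\{\ip{x}{e} > r\}$ and $\{\ip{x}{-e} > r\}$. These two events are disjoint, and by (a) each has probability $\int Q(\phi_\beta(r))\,d\nu(\beta)$. This is the equality in \eqref{Eq:Flats}.
\end{proof}

\subsection{Step II: Integration and the equality case}

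For $\rho > R$ we have $M_K(\rho) = M_S(\rho) = 1$. Hence \eqref{Eq:Crofton} and Proposition~\ref{Prop:Flats} give $V_k(K) \le V_k(S)$.

Assume that $V_k(K) = V_k(S)$. Then $M_K(\rho) = M_S(\rho)$ for almost every $\rho \in (0,R)$.

Suppose that $t_i < r$ for some $i$, and take any $\rho \in (t_i, r)$. By (c), the cap $D(u_i, \phi_\beta(t_i))$ is non-empty for every $\beta$, so $M_K(\rho) > 0$ by \eqref{Eq:Flats}. But $M_S(\rho) = 0$, since $r\B^n \subseteq S$. This is a contradiction. As the weighted mean of the $t_i$ is $r$, we conclude that $t_i = r$ for all $i$.

Next, let $\rho \in (r,R)$ be so close to $r$ that the caps $D(u_i, r/\rho)$ are pairwise disjoint. By (c), the caps $D(u_i, \phi_\beta(r))$ are then non-empty and pairwise disjoint for every $\beta$. So \eqref{Eq:Flats} gives
\[
M_K(\rho) \ge \frac{m}{2}\, M_S(\rho) > 0
\]
for all such $\rho$. Therefore $m = 2$ and $u_2 = -u_1$. After a rotation, $K \subseteq S$, and $K = S$ by the strict monotonicity of $V_k$. This completes the proof of Theorem~\ref{Thm:A}.

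\section{Proof of the lower bound (Theorem~\ref{Thm:B})}
\label{Sec:ProofB}

Here it is the circumscribed ball that is shrunk through its inner parallel bodies, and again we choose its best position at every moment. This settles the case of the mean width (Step I). The other intrinsic volumes are then reduced to this case (Step II).

As before, we assume that $r < R$ and $K \subseteq R\B^n$. Let $B(c_0,r) \subseteq K$ be an inscribed ball, and write $C := C_{r,R}$.

\subsection{Step I: The mean width}

By Lemma~\ref{Lem:Contact}\eqref{It:Out}, there is a balanced system such that the points $q_i := Ru_i$, $1 \le i \le m$, belong to $K$. For every $c \in \R^n$ we have $\sum_i \mu_i |q_i - c|^2 = R^2 + |c|^2$, and thus
\begin{equation}
\label{Eq:Far}
\max_i |q_i - c| \ge \sqrt{R^2 + |c|^2}.
\end{equation}

For $s > 0$ and $c \in \R^n$, define
\[
G(s,c) := \int_{\S^{n-1}} \Big(\max_i \ip{q_i - c}{x} - s\Big)_+ d\sigma(x), \qquad f(s) := \min_{c \in \R^n} G(s,c).
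\]
The minimum exists because $G$ is continuous and $G(s,c) \to \infty$ as $|c| \to \infty$. The function $f$ is $1$-Lipschitz, and $f(R) = 0$. Since $K$ contains both $B(c_0,r)$ and the points $q_i$,
\begin{equation}
\label{Eq:Width}
\int h_K \, d\sigma = \int h_{K - c_0} \, d\sigma \ge r + G(r,c_0) \ge r + f(r).
\end{equation}
On the other hand, $h_C(x) = \max\{r, R|\ip{x}{e}|\}$, so
\begin{equation}
\label{Eq:WidthC}
\int h_C \, d\sigma = r + \int_r^R 2Q(s/R)\,ds.
\end{equation}

\begin{proposition}[Comparison of derivatives]
\label{Prop:Der}
If $f$ is differentiable at $s \in (0,R)$, then
\[
-f'(s) \ge 2Q(s/R).
\]
If $m \ge 3$, the inequality is strict for all such $s$ sufficiently close to $R$.
\end{proposition}

\begin{proof}
Let $c$ be a point with $G(s,c) = f(s)$, and put
\[
A := \big\{x \in \S^{n-1} : \ip{q_i - c}{x} > s \text{ for some } i\big\}.
\]
Since $s > 0$, each of the sets $\{x \in \S^{n-1} : \ip{q_i - c}{x} = s\}$ has measure zero. By dominated convergence, $G$ is differentiable at $(s,c)$, and
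\[
\frac{\partial G}{\partial s}(s,c) = -\sigma(A), \qquad \nabla_c\, G(s,c) = -\int_A x \, d\sigma(x).
\]
The gradient in $c$ vanishes by minimality, so $\int_A x\,d\sigma(x) = 0$. Also, $f \le G(\cdot,c)$ with equality at $s$, so $f'(s) = -\sigma(A)$.

By \eqref{Eq:Far}, the set $A$ contains a cap of the form $D\big(u, s/\sqrt{R^2 + |c|^2}\big)$. Lemma~\ref{Lem:Bathtub} now gives
\[
-f'(s) = \sigma(A) \ge 2Q\left(\frac{s}{\sqrt{R^2 + |c|^2}}\right) \ge 2Q(s/R).
\]
The last inequality is strict if $c \ne 0$. If $c = 0$, then $A = \bigcup_i D(u_i, s/R)$. For $s$ close to $R$ these caps are pairwise disjoint, and then $\sigma(A) = m\,Q(s/R)$. This proves the second assertion.
\end{proof}

Integrating over $[r,R]$, we obtain $f(r) \ge \int_r^R 2Q(s/R)\,ds$. By \eqref{Eq:Width} and \eqref{Eq:WidthC},
\begin{equation}
\label{Eq:MeanWidth}
\int h_K \, d\sigma \ge \int h_C \, d\sigma.
\end{equation}

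Suppose that equality holds in \eqref{Eq:MeanWidth}. By Proposition~\ref{Prop:Der}, $m = 2$, and after a rotation $\{q_1,q_2\} = \{Re,-Re\}$. Then $\int h_C\,d\sigma = r + G(r,0)$, so \eqref{Eq:Width} implies $G(r,c_0) \le G(r,0)$. Put $X(x) := R|\ip{x}{e}| - r$ and $Y(x) := \ip{c_0}{x}$. As $X$ is even and $Y$ is odd,
\[
0 \ge 2G(r,c_0) - 2G(r,0) = \int \big[(X - Y)_+ + (X + Y)_+ - 2X_+\big] d\sigma = \int \big(|Y| - |X|\big)_+ d\sigma.
\]
By continuity, $|Y| \le |X|$ on $\S^{n-1}$. In particular, $Y$ vanishes on the set $\{x \in \S^{n-1} : |\ip{x}{e}| = r/R\}$. This set spans $\R^n$ because $0 < r < R$, and hence $c_0 = 0$. It follows that $C \subseteq K$, and equality in \eqref{Eq:MeanWidth} forces $K = C$. This proves Theorem~\ref{Thm:B} for $k = 1$.

\begin{remark}
If the inequality of Proposition~\ref{Prop:Der} is integrated over $(0,R)$ instead, one recovers Linhart's inequality \cite{Li}.
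\end{remark}

\subsection{Step II: General case}

Let $2 \le k \le n$. The body $K$ contains a translate of $r\B^n$, so the monotonicity of mixed volumes gives
\begin{equation}
\label{Eq:Mixed}
V(K[k], \B^n[n-k]) \ge r^{k-1}\, V(K, \B^n[n-1]).
\end{equation}

For $K = C$ this is an equality. This is a known property of cap bodies (see \cite[Section 7.6]{Sch}), and we recall the reason. Let $S_j(C,\cdot)$ be the $j$th area measure of $C$. For $1 \le j \le n-1$,
\[
V(C[j+1], \B^n[n-j-1]) - r\,V(C[j], \B^n[n-j]) = \frac1n \int_{\S^{n-1}} (h_C - r)\, dS_j(C,\cdot).
\]
The integrand vanishes outside the two caps $D(\pm e, r/R)$. For a normal direction in one of these caps, the only support point of $C$ is the corresponding vertex $\pm Re$. So on each of the caps $S_j(C,\cdot)$ agrees with the $j$th area measure of a single point, which is zero. Thus the right-hand side vanishes, and the equality in \eqref{Eq:Mixed} follows by induction on $j$.

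Combining this with \eqref{Eq:MeanWidth} and \eqref{Eq:Mixed}, we arrive at
\begin{equation}
\label{Eq:Final}
V_k(K) \ge V_k(\B^n)\, r^{k-1} \int h_K\,d\sigma \ge V_k(\B^n)\, r^{k-1} \int h_C\,d\sigma = V_k(C).
\end{equation}
If $V_k(K) = V_k(C)$, then equality holds in \eqref{Eq:MeanWidth}, and $K$ is a double-cap body by Step I. The proof of Theorem~\ref{Thm:B} is complete.

\appendix

\section{Explicit inequalities in $\R^3$}
\label{App:Explicit}

For $n = 3$, the coordinate $\ip{x}{e}$ is uniformly distributed on $[-1,1]$ with respect to $\sigma$. A direct integration gives
\[
\int h_{C_{r,R}}\,d\sigma = \frac{R^2 + r^2}{2R}, \qquad \int h_{S_{r,R}}\,d\sigma = r + \frac{\sqrt{R^2 - r^2}}{2}\,\arccos\frac{r}{R}.
\]
The volume and the surface area of $C_{r,R}$ then follow from the last equality in \eqref{Eq:Final}, and those of $S_{r,R}$ are elementary. Theorems~\ref{Thm:A} and \ref{Thm:B} take the following form.

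\begin{corollary}[Explicit bounds in dimension 3]
Let $K \subset \R^3$ be a convex body with inradius $r$, circumradius $R$, volume $|K|$, surface area $|\partial K|$ and mean width $b(K)$. Then
\begin{gather*}
\frac{2\pi r^2 (R^2 + r^2)}{3R} \le |K| \le 2\pi r\left(R^2 - \frac{r^2}{3}\right), \\
\frac{2\pi r (R^2 + r^2)}{R} \le |\partial K| \le 2\pi\left(R^2 + 2Rr - r^2\right), \\
\frac{R^2 + r^2}{R} \le b(K) \le 2r + \sqrt{R^2 - r^2}\,\arccos\frac{r}{R}.
\end{gather*}
In each line, equality on the left characterizes double-cap bodies, and equality on the right characterizes symmetric slices.
\end{corollary}

\end{document}
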